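\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Centroids and modular points]
{Centroids and modular points of line arrangements in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hanumanthu and Harbourne that a
complex line arrangement other than a pencil or near pencil has at most 4
modular points. The only tool is the fact that affine maps preserve
centroids, so the proof works over every field of characteristic 0.
The same tool recovers their second main result, that no such
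arrangement with only triple and quadruple points is supersolvable.
\end{abstract}

\maketitle

\section{Introduction}
Line arrangements in characteristic 0 obey combinatorial restrictions
which fail over finite fields. These are often proved with
Hirzebruch's inequality \cite{Hir}, which rests on the theory of
surfaces of general type, or with modules of logarithmic derivations
\cite{A, AD}. The purpose of this note is to obtain two such restrictions,
both due to Hanumanthu and Harbourne \cite{HH}, by taking an average.

Let $\mathcal L$ be a {\em line arrangement}, that is, a finite set of at least two lines of
$\mathbb P^2$. The {\em multiplicity} of a point counts the lines of
$\mathcal L$ through it. Points of multiplicity at least 2 are
{\em crossing points}, and $t_k$ is the number of those whose multiplicity is
exactly $k$. A crossing point is {\em modular} if lines of $\mathcal L$
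join it to all the other crossing points, and an arrangement with such a point is
{\em supersolvable}. We call $\mathcal L$ {\em trivial} if all of its lines
are concurrent (a {\em pencil}) or all but one are (a {\em near pencil}).

The main theorem of \cite{HH} says that a nontrivial complex arrangement
has at most 4 modular points. It is stated in \cite[Theorem 6]{HH} in the form
$1\leq t_m\leq 4$, for supersolvable arrangements whose modular points all have
multiplicity $m\geq3$. The proof there uses a pencil of curves to exclude
three collinear modular points, and then applies Hirzebruch's inequality
separately to the cases $t_m\geq7$, $t_m=6$ and $t_m=5$.

The closest earlier work is a second proof, by Abe and Dimca
\cite[Theorems 1.2 and 1.3]{AD}, which already avoids Hirzebruch's inequality.
They obtain the bound from a classification of the arrangements having two
modular points of equal multiplicity, in the course of which they show that the lines
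missing both points are concurrent \cite[Section 3]{AD}. For this they
normalize one such line, show that the slopes of those through a chosen
point of it are roots of unity, and deduce that certain symmetric functions vanish.
They then treat the lines missing the chosen point by summing incidence
equations, in two cases according to the orders of the roots of unity.

Thus the concurrency, and the use of a sum in proving it, come from \cite{AD}.
What we add is that the common point can be written down in advance: it is
the centroid of a grid. This proves concurrency in three sentences
(Lemma \ref{centroid}), with no normal form, roots of unity or cases.
Both forms of the bound can then be read off without any classification
(Theorem \ref{bound} and Corollary \ref{four}).

The second main result of \cite{HH} is that a nontrivial complex arrangement
whose crossing points all have multiplicity 3 or 4 is not supersolvable
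\cite[Theorem 17]{HH}. Its proof combines Hirzebruch's inequality with an
inequality of Anzis and Toh\v{a}neanu \cite[Proposition 3.1]{AT}. Stronger results
have since been proved using multiarrangements \cite{A, AD}. We derive it from
Lemma \ref{centroid} and a parity count (Theorem \ref{34}).
None of our proofs relies on a cited result.

The note is organized as follows. Section \ref{prelims} fixes coordinates and
proves Lemma \ref{centroid}. Section \ref{modular} proves the bound and then
identifies the arrangements with 3 or 4 modular points.
Section \ref{double} proves Theorem \ref{34}.

\section{Preliminaries}\label{prelims}
Except in Remark \ref{charp}, the ground field $K$ is any field of characteristic 0.

Suppose that $p$ is a modular point of $\mathcal L$ of multiplicity $m$, and that
$q\neq p$ is a crossing point of multiplicity at least $m$.
The line $pq$ belongs to $\mathcal L$. As in \cite[Section 3.2.3]{HH},
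we send it to infinity and choose affine coordinates $x,y$ in which the other lines
through $p$ are vertical and the other lines through $q$ are horizontal.
Besides the line at infinity, $\mathcal L$ then consists of
\begin{itemize}
\item vertical lines $x=a$ for $a\in A$, where $|A|=m-1$;
\item horizontal lines $y=b$ for $b\in B$, where $|B|\geq m-1$;
\item possibly some lines $x=\lambda y+\mu$ with $\lambda\neq0$, which we call
{\em transversals}.
\end{itemize}
Since $p$ is modular,
\begin{equation}\label{mod}
\text{every affine crossing point has its $x$-coordinate in $A$.}
\end{equation}
Let $\bar a$ and $\bar b$ be the averages of the elements of $A$ and of $B$.
Thus $c=(\bar a,\bar b)$ is the centroid of the grid $A\times B$
(see Figure \ref{FigGrid}).

\begin{figure}[ht]
\begin{tikzpicture}[x=0.7cm,y=0.45cm]
\foreach \t in {-3,-2,0,2,3}{
  \draw (\t,-3.7) -- (\t,3.7);
  \draw (-3.7,\t) -- (3.7,\t);}
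\draw[line width=1pt,dashed] (-3.6,-3.6) -- (3.6,3.6);
\draw[line width=1pt,dashed] (-3.6,3.6) -- (3.6,-3.6);
\fill (0,0) circle (2.5pt);
\node at (0.25,0.9) {$c$};
\node[above] at (0,3.7) {to $p$};
\node[right] at (3.7,0) {to $q$};
\end{tikzpicture}
\caption{A grid with two transversals (dashed) and its centroid $c$.}
\label{FigGrid}
\end{figure}

The counting step in the next proof is the one behind Toh\v{a}neanu's
\cite[Lemma 2.1]{T}, as presented in \cite[Lemma 1]{HH}.

\begin{lemma}\label{centroid}
If $x=\lambda y+\mu$ is a transversal, then $\lambda B+\mu=A$ and the transversal
passes through $c$. Hence every line of $\mathcal L$ contains $p$, $q$ or $c$.
\end{lemma}

\begin{proof}
For each $b\in B$ the transversal crosses $y=b$ at $(\lambda b+\mu,b)$,
so $\lambda b+\mu\in A$ by \eqref{mod}.
The map $b\mapsto\lambda b+\mu$ is injective and $|B|\geq|A|$, so it is a
bijection from $B$ to $A$. Averaging over $B$ gives $\lambda\bar b+\mu=\bar a$.
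\end{proof}

\section{Modular points of supersolvable line arrangements}\label{modular}

\subsection{The number of modular points}
The following theorem contains \cite[Theorem 6]{HH}.

\begin{theorem}\label{bound}
Let $\mathcal L$ be a line arrangement with a modular point $p$ of multiplicity
$m\geq3$. Then at most 4 points have multiplicity $m$ or more, and at most 3 do
if $m\geq4$. In particular, $1\leq t_m\leq4$.
\end{theorem}

\begin{proof}
We may assume that there is such a point $q\neq p$, and we use the notation of
Section \ref{prelims}. By Lemma \ref{centroid}, the only lines of $\mathcal L$ which can pass through
a point $r\notin\{p,q,c\}$ are $rp$, $rq$ and $rc$. So $r$ has multiplicity
at most 3, which settles the case $m\geq4$.

If $m=3$, then $\bar a$ is the midpoint of the two elements of $A$, so
$\bar a\notin A$. By \eqref{mod}, $c$ is not a crossing point, and hence there is
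at most one transversal. A point $r\notin\{p,q\}$ of multiplicity at least 3
must therefore lie on a vertical line, a horizontal line and this transversal.
There are only two vertical lines, so there are at most two such points $r$.
\end{proof}

\begin{corollary}\label{four}
A nontrivial line arrangement has at most 4 modular points.
\end{corollary}

\begin{proof}
We may assume that there are two modular points $p$ and $q$, with $p$ chosen to have
the least multiplicity $m$ among all modular points. By Theorem \ref{bound},
it suffices to show $m\geq3$. If $m=2$, then $A=\{a\}$. Either there is no transversal,
and all lines except $x=a$ contain $q$; or, by Lemma \ref{centroid}, $B=\{b\}$ and all lines except
the line at infinity contain $c=(a,b)$. In both cases the arrangement is trivial.
\end{proof}

This completes the proof of the main theorem of \cite{HH}.

\begin{example}
The bound is attained, as noted in \cite[Example 7]{HH}. Take four points,
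no three collinear, and the six lines joining them in pairs. Each of the other
three crossing points lies on two lines which together contain all four points,
so the four points are modular.
\end{example}

\begin{remark}\label{charp}
Theorem \ref{bound} holds, with the same proof, over any field in which $m-1\neq0$.
Indeed, $c$ is needed only when there is a transversal, and then both averages
are taken over $m-1$ elements. This hypothesis cannot be dropped:
the arrangement of all lines over a field with $d$ elements has $d^2+d+1$
modular points, each of multiplicity $m=d+1$.
\end{remark}

\subsection{Arrangements with 3 or 4 modular points}
Although it is not needed for the bound, the description of these arrangements
found in \cite[Section 3.2]{HH} and reproved in \cite{AD} also follows quickly.

\begin{corollary}\label{class}
A nontrivial line arrangement with at least 3 modular points is given,
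in suitable coordinates, by the linear factors of
$xyz(x^n-y^n)(x^n-z^n)(y^n-z^n)$ for some $n\geq1$.
\end{corollary}

\begin{proof}
Take $p$, $q$ and $m\geq3$ as in the proof of Corollary \ref{four}, and put $n=m-2$.
A third modular point $r$ has multiplicity at least $m$, so it lies on at least $n$
transversals. By the proof of Theorem \ref{bound}, $r$ is an affine point lying on
every transversal: for $m\geq4$ it is $c$, and for $m=3$ there is only one transversal.

Move $r$ to the origin. Then $0\in A$, and the transversals are the lines
$x=\lambda y$ for $\lambda$ in a set $\Lambda\subseteq K^*$ with $|\Lambda|\geq n$.
Rescale $x$ so that $1\in A$, and then $y$ so that $1\in\Lambda$.
Lemma \ref{centroid} gives $B=A$ and $\lambda A=A$ for all $\lambda\in\Lambda$.
Thus $\Lambda$ is contained in the $n$-element set $A\setminus\{0\}$, so it equals
that set and is closed under multiplication. It is therefore a subgroup of $K^*$ of order $n$,
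and consists of the $n$ roots of $t^n-1$. Since $A=B=\Lambda\cup\{0\}$, the result
follows on taking $z=0$ as the line at infinity.
\end{proof}

\section{Supersolvable line arrangements and points of multiplicity 2}\label{double}
We now turn to \cite[Theorem 17]{HH}.

\begin{theorem}\label{34}
A nontrivial line arrangement $\mathcal L$ whose crossing points all have multiplicity 3 or 4
has no modular point.
\end{theorem}

\begin{proof}
Suppose that $p$ is modular, of multiplicity $m\in\{3,4\}$.

First assume that some point $q\neq p$ has multiplicity at least $m$, and use the
notation of Section \ref{prelims}. Since $t_2=0$, each point of $A\times B$ lies on a
transversal. As $|B|\geq2$, the transversals therefore meet each line $x=a$, $a\in A$,
in at least two points. In particular there are at least two transversals, so $c$ is a
crossing point by Lemma \ref{centroid}, and $\bar a\in A$ by \eqref{mod}.
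But the transversals meet $x=\bar a$ only at $c$, a contradiction.

So every crossing point other than $p$ has multiplicity less than $m$. Such points exist,
since $\mathcal L$ contains a line $H$ missing $p$. Hence $m=4$ and they all have multiplicity 3.
By modularity, each of them lies on one line through $p$ and exactly two lines missing $p$.
Thus $H$ carries exactly four crossing points and meets one further line missing $p$ at each,
so exactly five lines of $\mathcal L$ miss $p$. On the other hand, the crossing points other than $p$
on a fixed line of $\mathcal L$ through $p$ divide these five lines into pairs, which is impossible.
\end{proof}

\begin{remark}
Abe \cite[Theorem 1.3]{A} has proved the conjecture of \cite{AT} that
$t_2\geq|\mathcal L|/2$ for every supersolvable arrangement in characteristic 0
other than a pencil. This is much stronger than Theorem \ref{34}, and we do not
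reprove it here.
\end{remark}

\end{document}
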